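\documentclass{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.6cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\def\Ncal{\mathcal{N}}
\def\Mcal{\mathcal{M}}
\def\Xcal{\mathcal{X}}
\def\Acal{\mathcal{A}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\D{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Embedded curves with optimal area growth]
{Proper holomorphic embeddings into $\C^2$ with arbitrary topology and optimal area growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ncal$ be an open Riemann surface and let $\psi$ be a positive nondecreasing function with $\int^\infty dr/(r\psi(r))<\infty$. We show that $\Ncal$ contains a dense domain, homeomorphic to $\Ncal$, which embeds properly and holomorphically in $\C^2$ with area at most $r^2\psi(r)$ in the ball of radius $r$, for all large $r$. When $\Ncal$ is hyperbolic, the integral condition is also necessary. In particular, every open orientable surface is homeomorphic to the smooth zero set of an entire function of order zero on $\C^2$.
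\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Forster--Bell--Narasimhan conjecture predicts that every open Riemann surface is biholomorphic to a closed complex curve in $\C^2$ \cite{BN}. It has been verified for the interiors of compact bordered curves in $\C^2$ \cite{W,FW1}, for circled planar domains \cite{FW2}, and for the complements of certain Cantor sets \cite{DW,AF}, among other cases. To our knowledge it is open in general.

The topological form of the problem is settled. \v{C}erne and Forstneri\v{c} \cite{CF} treated finite topology. Alarc\'on and L\'opez \cite{AL} then proved that every open Riemann surface $\Ncal$ contains a domain $\Mcal$, homeomorphic to $\Ncal$ and hyperbolic if desired, which embeds properly in $\C^2$. Later work in this line provides interpolation \cite{AF} and complete curves in the ball \cite{AG}. These constructions apply approximation theorems infinitely many times, and they give no bound on the growth of the resulting curve.

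Some growth is unavoidable. Let $\Acal(r)$ be the area of a closed curve in the ball of radius $r$. If $\Acal(r)=O(r^2)$, the curve is algebraic \cite{Sto}. If $\Acal(r)/r^2$ tends to infinity slowly enough, the curve still has the Liouville property \cite{SW,Ta}, and is in fact parabolic. We prove that this classical obstruction is the only one, whatever the topology and whatever the surface $\Ncal$.

\begin{quote}
{\bf Main Theorem.} {\em Let $\Ncal$ be an open Riemann surface and let $\psi:[1,\infty)\to(0,\infty)$ be nondecreasing. Assume that
\begin{equation}\label{eq:int}
\int_1^\infty\frac{dr}{r\,\psi(r)}<\infty .
\end{equation}
Then there are a hyperbolic domain $\Mcal\subset\Ncal$, homeomorphic and isotopic to $\Ncal$, with $\Ncal-\Mcal$ of Hausdorff dimension one, and a proper holomorphic embedding $\Xcal:\Mcal\to\C^2$ such that
\begin{equation}\label{eq:growth}
\Acal(r)\le r^2\psi(r)\quad\text{for all large } r.
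\end{equation}
Conversely, if \eqref{eq:int} fails, then no hyperbolic Riemann surface has a proper holomorphic map to $\C^2$ satisfying \eqref{eq:growth}.}
\end{quote}

Thus, for hyperbolic $\Ncal$, condition \eqref{eq:int} is necessary and sufficient. The same holds for parabolic $\Ncal$ among domains $\Mcal\neq\Ncal$. Indeed, the complement of such an isotopic domain cannot be totally disconnected, for otherwise a small loop would be homologically trivial in $\Ncal$ but not in $\Mcal$. So the complement contains a continuum and $\Mcal$ is hyperbolic. This also shows that dimension one is the least possible when $\Mcal\ne\Ncal$.

\begin{corollary}\label{co:entire}
Given $\epsilon>0$, every open Riemann surface contains a dense isotopic hyperbolic domain which is biholomorphic to the smooth zero divisor of an entire function $F$ on $\C^2$ with
\[
\log|F(p)|\le C(\log\|p\|)^{2+\epsilon}\quad\text{for large }\|p\|.
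\]
For $\epsilon=0$ no hyperbolic surface arises in this way.
\end{corollary}

In the proof, the automorphisms of $\C^2$ are chosen once and for all, depending only on $\psi$. They are quadratic shears, and they define a Fatou--Bieberbach domain $\Omega$. Each shear doubles the number of sheets of the curve, and \eqref{eq:int} is what allows the doublings to occur slowly enough. The topology is then created by attaching bands to the curve at the boundary of $\Omega$, by an explicit perturbation which does not change the number of sheets. Hence the topology has no effect on the growth.

Several ingredients come from earlier work. Fatou--Bieberbach domains with regular boundary were built from shears by Stens{\o}nes \cite{Ste} and Globevnik \cite{Gl}, and sequences of maps like \eqref{eq:henon} were studied by Forn{\ae}ss \cite{Fs}. Intersecting a curve with Globevnik's domain is the method of Baader, Kutzschebauch and Wold \cite{BKW}. Creating a band from a simple branch point goes back to Rudolph \cite{Ru}. The quasiconformal correction in Lemma \ref{lem:beltrami} is taken from Bishop and Rempe \cite{BR}, and the induction follows the scheme of \cite{AL}.

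We do not obtain $\Mcal=\Ncal$, so the conjecture itself is not settled here. Nor do we decide which topological types carry parabolic structures with slower growth.

\section{Preliminaries}\label{sec:prelim}

We write $\B(r)\subset\C^2$ and $\D(r)\subset\C$ for the open ball and disc of radius $r$ centered at the origin. Throughout, $\Ncal$ is an open Riemann surface with a fixed smooth conformal metric. A {\em region} is a compact connected smoothly bounded subsurface of $\Ncal$, and $S^\circ$ is the interior of a set $S$.

A domain $\Mcal\subset\Ncal$ is {\em isotopic to} $\Ncal$ if there is a homeomorphism $\Ncal\to\Mcal$ whose restriction to every compact set is isotopic in $\Ncal$ to the inclusion. Such a domain is Runge and isotopic to $\Ncal$ in the sense of \cite{AL}. Two regions containing a set $L$ in their interiors are {\em isotopic rel $L$} if one is mapped onto the other by a homeomorphism of $\Ncal$ which is isotopic to the identity and fixes $L$ pointwise. If $\overline M$ is a region with interior $M$, a {\em core} of $M$ is a region $L\subset M$ such that $\overline M-L^\circ$ is a collar of $\partial M$.

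\begin{lemma}[{\cite{BR}}]\label{lem:beltrami}
Let $S\subset\Ncal$ be a region. Let $\mu_j$ be Beltrami coefficients on $S$ with $\sup_j\|\mu_j\|_\infty<1$, vanishing off sets whose areas tend to $0$. Then, for large $j$, there are quasiconformal embeddings $\Psi_j:S\to\Ncal$ with coefficient $\mu_j$ which converge uniformly to the inclusion.
\end{lemma}

\begin{proof}
Embed a neighborhood of $S$ in a compact Riemann surface $X$ of genus at least two, and extend $\mu_j$ by zero. The normalized solutions of the lifted Beltrami equations converge locally uniformly to the identity. Hence the surfaces $(X,\mu_j)$ tend to $X$ in Teichm\"uller space, and the natural maps $X\to(X,\mu_j)$, viewed as maps into the universal curve, converge uniformly to the inclusion of the central fiber. A noncompact neighborhood of $S$ in that fiber is Stein. By the theorems of Siu and Docquier--Grauert \cite[Chapter 3]{Fo}, it is a holomorphic retract of an open subset of the universal curve. Near $S$ the retraction is injective on the nearby fibers, and we compose with it.
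\end{proof}

We now construct $\Omega$. Assume \eqref{eq:int}, and put $\tau_k=\inf\{t\ge0\,|\,\psi(e^t)\ge2^k\}$ for $k\geq0$. Then
\[
\sum_{k\ge0}2^{-k-1}\tau_k\le\int_0^\infty\frac{dt}{\psi(e^t)}<\infty .
\]
Let $A$ be a large absolute constant, and let $q\ge1$ be an integer to be fixed in \eqref{eq:q}. For $k\ge-1$ set
\[
s_k=\tau_{k+q}+A(3/2)^k,\qquad t_k=\sum_{j\ge k}2^{k-j-1}s_j,\qquad R_k=e^{t_k},\qquad r_k=e^{s_k}/100 .
\]
The series converges, and
\begin{equation}\label{eq:R}
R_{k+1}=e^{-s_k}R_k^2,\qquad R_k\ge e^{s_k},\qquad t_k/2^k\to0 .
\end{equation}
Both $s_{k+1}-s_k$ and $t_{k+1}-t_k$ are at least $\frac A2(3/2)^k$. In particular $R_k/R_{k+1}\le1/100$.

Let $(x_0,x_{-1})$ be the coordinates of $\C^2$, and define polynomials $x_k$ by
\begin{equation}\label{eq:henon}
x_{k+1}=x_k^2+c_kx_{k-1},\qquad c_k=\frac{R_{k-1}}{R_{k+1}}\le \exp\Big(-\frac A2(3/2)^k\Big),\qquad k\ge0 .
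\end{equation}
Each pair $(x_k,x_{k-1})$ is a global coordinate system. The functions $f_k=R_kx_k$ satisfy $f_{k+1}=f_{k-1}+e^{-s_k}f_k^2$. Let $\Phi_k=(f_k,f_{k-1})$ for even $k$ and $\Phi_k=(f_{k-1},f_k)$ for odd $k$. Then $\Phi_{k+1}=S_k\circ\Phi_k$, where the shear $S_k$ adds to one coordinate $e^{-s_k}$ times the square of the other. Finally, set
\[
\Omega=\{p\in\C^2\,|\,x_k(p)\to0\},\qquad D_k=\{|f_k|\le R_k/2,\ |f_{k-1}|\le R_k/2\}.
\]

\begin{lemma}\label{lem:FB}
The compact sets $D_k$ satisfy $D_k\subset D_{k+1}^\circ$ and exhaust $\Omega$. The maps $\Phi_k$ converge on $\Omega$ to a biholomorphism $\Phi:\Omega\to\C^2$.

Moreover, there is a constant $C_0$, independent of $\psi$ and $q$, with the following property. Let $\Sigma$ be a closed complex curve in $\Omega$. Suppose that, on $\Sigma\cap D_k$, we have $|x_{k-1}|<3$ and $x_k$ takes each value at most $d$ times. Then $\Phi(\Sigma)\cap\B(r)$ has area at most $C_0\,d\,r^2$ for all $r\le r_k/2$.
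\end{lemma}

\begin{proof}
Put $y_k=\max\{|f_k|,|f_{k-1}|\}/R_k$, so that $D_k=\{y_k\le1/2\}$ and $\Omega=\{y_k\to0\}$. By \eqref{eq:R},
\begin{equation}\label{eq:y}
y_{k+1}\le \frac{R_k}{R_{k+1}}\,y_k+y_k^2 .
\end{equation}
Thus $y_{k+1}\le0.51\,y_k$ on $D_k$, which proves the first assertion.

We have $\sum_{j\ge k}e^{-s_j}\le2e^{-s_k}$. By induction, the compositions $S_j\circ\dots\circ S_k$ map $\B(r_k)$ into $\B(2r_k)$, and on the latter ball $\|dS_j-I\|\le4r_ke^{-s_j}$. Hence they converge on $\B(r_k)$ to a map $\Xi_k$ with
\begin{equation}\label{eq:Xi}
\Xi_k(0)=0,\qquad \|d\Xi_k-I\|\le e^{0.08}-1<1/10 .
\end{equation}
So $\Xi_k$ is injective and $\Xi_k(\B(r))\supset\B(0.9r)$ for $r\le r_k$. The sets $U_k=\Phi_k^{-1}(\B(r_k))\subset D_k$ increase, and $\Phi=\Xi_k\circ\Phi_k$ defines a biholomorphism $\bigcup_kU_k\to\C^2$.

Suppose that a point of $\Omega$ lies in no $U_k$. At this point $\sqrt2R_ky_k\ge r_k$ for all $k$, whence $R_k/R_{k+1}=100r_k/R_k\le142y_k$. By \eqref{eq:y}, $y_{k+1}\le143y_k^2$. Since $y_k\to0$, we get $y_k\le\exp(-c2^k)$ for some $c>0$ and all large $k$. Then $R_ky_k\to0$ by \eqref{eq:R}, a contradiction. Therefore $\Omega=\bigcup_kU_k$.

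For the last assertion write $R=R_k$ and $(u,v)=(f_k,f_{k-1})$. On $\Sigma\cap D_k$ we have $|v|\le0.03R$. Choose a cutoff function $\chi(u)$ equal to $1$ on $\D(R/8)$, supported in $\D(R/4)$, with second derivatives $O(R^{-2})$. It has compact support in $\Sigma\cap D_k^\circ$, so Stokes' theorem gives
\[
\int_{\Sigma\cap D_k}\chi\,(i\,du\wedge d\bar u+i\,dv\wedge d\bar v)
=\int_{\Sigma\cap D_k}\big(\chi\, i\,du\wedge d\bar u+|v|^2\,i\partial\bar\partial\chi\big)\le C\,d\,R^2
\]
with $C$ absolute. By Lelong's monotonicity theorem, $\Phi_k(\Sigma)\cap\B(r)$ has area at most $64\,C\,d\,r^2$ for every $r\le R/8$. If $r\le r_k/2$, then $\Phi(\Sigma)\cap\B(r)\subset\Xi_k(\Phi_k(\Sigma)\cap\B(2r))$, and \eqref{eq:Xi} finishes the proof.
\end{proof}

From now on $q$ is fixed so that
\begin{equation}\label{eq:q}
2^{q-1}\ge C_0 .
\end{equation}
The next lemma says that, in each of our coordinate systems, $\Omega$ is close to a cylinder over the unit disc.

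\begin{lemma}\label{lem:boundary}
Fix $m\ge0$, write $(z,w)=(x_m,x_{m-1})$, and put $T=\overline\Omega\cap\{|w|\le3\}$. There is a smooth function $\rho$ on $\{1/2<|z|<2,\ |w|<4\}$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Within $\{|w|<4\}$ we have $\Omega=\{|z|\le1/2\}\cup\{\rho<0\}$, and $\rho$ is $\mathcal C^3$-close to $\log|z|$. In particular, $\partial\Omega$ is smooth there and each slice $\Omega\cap\{w={\rm const}\}$ is strictly convex.
\item On $\{\rho=0\}$ we have $1/2<|x_n|<2$ for all $n\ge m$, and $2^{m-n}d\log|x_n|\to d\rho$ uniformly.
\item The contractible compact set $T$ has a basis of Stein neighborhoods.
\item There is a function $g=\lambda(w)(z-a(w))$, with $a$ and $\lambda$ holomorphic and nowhere zero on $\D(4)$, such that $\{g=0\}\subset\partial\Omega$ and $\re g<0$ on $T-\{g=0\}$. In the coordinates $(g,w)$, the function $E=\rho-\re g$ satisfies
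\begin{equation}\label{eq:E}
|E|+|\partial_wE|\le C|g|^2,\qquad|\partial_gE|\le C|g|\qquad\text{for small $|g|$ and }|w|\le3 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a point with $|w|<4$. Suppose there is a first index $n\ge m$ with $|x_n|\notin(1/2,2)$; then $|x_{n-1}|<4$. If $|x_n|\le1/2$, the point lies in $D_n\subset\Omega$, and $|x_j|<1/3$ for all $j>n$. If $|x_n|\ge2$, then $|x_{j+1}|\ge1.9|x_j|$ for all $j\ge n$, so the point is not in $\Omega$ and $|x_j|>3$ for all $j>n$. Consequently,
\begin{equation}\label{eq:past}
1/3\le|x_n|\le3\quad\text{implies}\quad1/2<|x_j|<2\ \text{ for } m\le j<n .
\end{equation}

Take a cutoff function $\chi$ supported in $(1/3,3)$ and equal to $1$ on $[1/2,2]$. Define
\[
h_n=\chi(|x_n|)\log\Big|1+\frac{c_nx_{n-1}}{x_n^2}\Big|,\qquad
\rho=\log|z|+\sum_{n\ge m}2^{m-n-1}h_n .
\]
By \eqref{eq:past} and induction in \eqref{eq:henon}, the derivatives of order $\nu$ of $x_{n-1}$ and $x_n$ with respect to $(z,w)$ are at most $C_\nu5^{\nu n}$ on the support of $h_n$. So $\|h_n\|_{\mathcal C^\nu}\le C'_\nu5^{\nu n}c_n$. By \eqref{eq:henon} the series converges in every $\mathcal C^\nu$. The sum of the $\mathcal C^3$-norms of its terms is as small as we wish if $A$ is large, uniformly in $m$.

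Put $\rho_n=2^{m-n}\log|x_n|$. Where $1/2<|x_j|<2$ for $m\le j<n$, the first terms telescope:
\begin{equation}\label{eq:tail}
\rho=\rho_n+\sum_{j\ge n}2^{m-j-1}h_j .
\end{equation}
If $n$ is the first index with $|x_n|\notin(1/2,2)$, then $h_j=0$ for $j>n$ and $|h_n|<\log2$, so $\rho$ has the sign of $\log|x_n|$. If there is no such index, then $\rho=\lim\rho_n=0$ and the point is not in $\Omega$. This proves (i) and (ii). The Stein open sets $\{|x_n|<2,\ |w|<3+1/n\}$, $n>m$, contain $T$ and shrink to it, which gives (iii).

For (iv), pick $p$ with $\rho(p)=0$, and let $V_n$ be the component of $\{x_n=x_n(p),\ |w|<4\}$ through $p$. Near $V_n$ the function $\rho_n$ is $\mathcal C^1$-close to $\log|z|$, so $\partial_zx_n\ne0$ there. Since $z$ is bounded on $V_n$, this curve is an unbranched covering of $\D(4)$, hence a graph $z=a_n(w)$. A subsequence of $a_n$ converges to a holomorphic function $a$, and $\rho(a(w),w)=0$ by \eqref{eq:tail}. Again by \eqref{eq:tail}, the holomorphic functions $2\partial_z\rho_n(a_n(w),w)$ converge to $\lambda(w):=2\partial_z\rho(a(w),w)$. Thus $\lambda$ is holomorphic and close to $1/a$.

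By construction $E$ vanishes to second order along $\{g=0\}$, which gives \eqref{eq:E}. In each slice, $\{\re g=0\}$ is the tangent line to the boundary at $a(w)$. Strict convexity gives the sign of $\re g$.
\end{proof}

\begin{definition}\label{def:pair}
A {\em horizontal pair of level $m$} is a pair $(M,Y)$, where $M$ is the interior of a region and $Y$ is a holomorphic embedding of a neighborhood of $\overline M$ into $\C^2$, such that:
\begin{itemize}
\item $Y(M)\subset\Omega$, $Y(\partial M)\subset\partial\Omega$, and $|x_{m-1}\circ Y|<3$ on $\overline M$;
\item $Y$ is transverse to $\partial\Omega$ along $\partial M$;
\item $x_m\circ Y$ has $2^m$ zeros in $M$, counted with multiplicity.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:level}
A horizontal pair $(M,Y)$ of level $m-1$ is also horizontal of level $m$. Let $g$ be the function given by Lemma \ref{lem:boundary} at level $m$. Then $g\circ Y$ has at least two zeros on each component of $\partial M$, and all its zeros in $\overline M$ are simple.
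\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:boundary} at level $m-1$. It gives $|x_{m-1}\circ Y|<2$ on $\overline M$. Let $\gamma$ be a component of $\partial M$, and let $\nu$ be the winding number of $x_{m-1}\circ Y$ along $\gamma$. By \eqref{eq:henon}, the winding number of $x_n\circ Y$ is $2^{n-m+1}\nu$ for $n\geq m-1$. The argument principle now gives the first assertion. By Lemma \ref{lem:boundary}(ii), $2\pi\nu$ is the flux of $\rho\circ Y$ through $\gamma$, which is positive by transversality. So $\nu\ge1$.

At level $m$, the function $z/a(w)$ therefore winds at least twice along $Y(\gamma)$, and it is real and positive at two or more points. At such a point $z=a(w)$, since both numbers lie on the boundary of a convex slice containing $0$. Finally, $\{g=0\}$ is a complex curve in $\partial\Omega$ and $Y$ is transverse to $\partial\Omega$, so the zeros are simple.
\end{proof}

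\section{Main Lemma}\label{sec:lemma}

The bands that we attach in $\C^2$ are tiny, but conformally very long. We first show that such a band can be laid along any arc of $\Ncal$ with bounded distortion.

\begin{lemma}\label{lem:strip}
Let $\alpha\subset\Ncal$ be a smooth Jordan arc with endpoints $p_1,p_2$. For $j=1,2$, let $g_j$ be a smooth chart centered at $p_j$, conformal on $\{\re g_j<0\}$, in which $\alpha$ is the positive real half-axis. Fix a small $\delta>0$. For small $\ell>0$, let $\Pi_\ell$ be a bordered Riemann surface made of the two half-annuli
\[
\{3\ell\le|g_j|\le\delta,\ \re g_j\le0\},\qquad j=1,2,
\]
and a quadrilateral $Z_\ell$ joining their inner half-circles. Assume that $Z_\ell$, with the coordinates $g_j/\ell$ along these two sides, converges smoothly as $\ell\to0$.

Then there are numbers $\eta=\eta(\ell)\to0$ and smooth orientation preserving embeddings $\Pi_\ell\to\Ncal$, of uniformly bounded dilatation, which are the inclusion on $\{|g_j|\ge\eta\}$ and map the rest of $\Pi_\ell$ onto a strip along $\alpha$ of width $O(\eta)$.
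\end{lemma}

\begin{proof}
Choose a smooth orientation preserving chart $G$ near $\alpha$ with $G(\alpha)=[0,\Lambda]$, $G=g_1$ near $p_1$, and $G=\Lambda-g_2$ near $p_2$. Fix a smooth quasiconformal embedding $\Theta$ of $\{\re g\le0,\ g\ne0\}$ into $\C$ such that
\[
\Theta(g)=g\ \text{ for }|g|\ge1,\qquad\Theta(g)=-\tfrac1{10}\log(-g)\ \text{ for small }|g|,
\]
and such that the part $|g|\le1$ is mapped to within distance $1$ of the positive real half-axis. Its image is a half-plane with a half-strip attached.

Define $\eta$ by $\frac\eta{10}\log\frac\eta{3\ell}=\frac\Lambda2-\eta$. Then $\eta\to0$ and $\eta/\ell\to\infty$. In the chart $G$, map the parts $|g_j|\le\eta$ of the half-annuli by $\eta\Theta(g_1/\eta)$ and $\Lambda-\eta\Theta(g_2/\eta)$. The inner half-circles go to two vertical segments of length $\pi\eta/10$ at distance $2\eta$ from each other. After rescaling, the rectangle between them does not depend on $\ell$. Since $Z_\ell$ converges, the map extends over $Z_\ell$ onto this rectangle with bounded dilatation.
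\end{proof}

The following lemma is the key step. It changes the topology of a horizontal pair while leaving $\Omega$ and the number of sheets untouched.

\begin{lemma}\label{lem:main}
Let $(M,Y)$ be a horizontal pair of level $m-1$, let $L$ be a core of $M$, and let $K\subset\Omega$ be a compact set disjoint from $Y(\overline M-L^\circ)$. Let $\alpha\subset\Ncal$ be a smooth Jordan arc which meets $\overline M$ only at its endpoints, transversally to $\partial M$.

Then, for every $\xi>0$, there is a horizontal pair $(\hat M,\hat Y)$ of level $m$ such that:
\begin{enumerate}[\rm({L}.1)]
\item $L\subset\hat M$, and the closure of $\hat M$ is isotopic rel $L$ to a regular neighborhood of $\overline M\cup\alpha$;
\item $\|\hat Y-Y\|<\xi$ on $L$;
\item $\hat Y(\hat M-L^\circ)\cap K=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:boundary} at level $m$, and work in the coordinates $(g,w)$. Let $p_1,\dots,p_d\in\partial M$ be the zeros of $g\circ Y$ in $\overline M$, and put $w_j=w(Y(p_j))\in\D(3)$. The $w_j$ are distinct. By Lemma \ref{lem:level}, $g\circ Y$ restricts to a chart $g_j$ at $p_j$, and every component of $\partial M$ contains two of these points. Sliding the ends of $\alpha$ along $\partial M$ does not affect (L.1). So we may assume that $\alpha$ joins $p_1$ to $p_2$ and leaves them along the positive real half-axes of $g_1$ and $g_2$.

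Let $\Sigma$ be the image under $Y$ of a small open neighborhood of $\overline M$. By transversality, $\Sigma\cap T=Y(\overline M)$ and $\Sigma$ is closed in a neighborhood of $T$. By Lemma \ref{lem:boundary}(iii) and Oka's solution of the second Cousin problem, $\Sigma$ is the divisor of a function $P$ holomorphic near $T$. Dividing by a nowhere zero function of $w$, we arrange that $P(0,w)=\prod_j(w-w_j)$.

\smallskip
\noindent{\em Step 1: the new curve.}
Choose a Jordan domain $U\Subset\D(3)$ containing $w_1,w_2$, whose closure contains no other $w_j$. There are a conformal map $\kappa:\D(1)\to U$ and a number $b\in(0,1)$ with $\kappa(b)=w_1$ and $\kappa(-b)=w_2$. Put
\begin{gather*}
P_t(w)=\big(w-\kappa(\sqrt t)\big)\big(w-\kappa(-\sqrt t)\big)\prod_{j\ge3}(w-w_j),\qquad|t|<1,\\
F(g,t,w)=P(g,w)+P_t(w)-P_{b^2}(w).
\end{gather*}
These functions are holomorphic in all variables, and $F(0,t,w)=P_t(w)$. Hence the following holds if $\delta>0$ is small, $|g|\le2\delta$ and $|t|\le b^2$. The function $F(g,t,\cdot)$ has exactly $d$ zeros in $\overline\D(3)$, none of them on the boundary. Of these, $d-2$ are simple and close to $w_3,\dots,w_d$. The other two lie in $U$, and the square of their difference is $t-\tau(g)$ times a nowhere zero holomorphic function, where $\tau$ is holomorphic, $\tau(0)=0$ and $|\tau|<b^2/4$. We also take $\delta$ so small that $K\cup Y(L)$ misses $T\cap\{|g|\le2\delta\}$.

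For $0<\ell\ll\delta$ define
\begin{equation}\label{eq:Pl}
t_\ell(g)=b^2\,\frac{g+\ell}{g-\ell},\qquad P^\ell(g,w)=F(g,t_\ell(g),w),\qquad\hat\Sigma=\{P^\ell=0\}\cap T .
\end{equation}
Since $\re g\le0$ on $T$, we have $|t_\ell|\le b^2$ there, and $P^\ell$ is holomorphic near $T$. We claim that, for small $\ell$:
\begin{enumerate}[\rm({a}.1)]
\item On a fixed neighborhood of $T\cap\{|g|\ge\delta/2\}$ we have $P^\ell-P=O(\ell)$.
\item Over the half-disc $H=\{|g|\le\delta,\ \re g\le0\}$, the curve $\{P^\ell=0,\ |w|\le3\}$ is the disjoint union of $d-2$ graphs and a smooth double cover $\Pi_\ell$. The latter has a single branch value, at $g=-\ell+O(\ell^2)$, and over $|g|=\delta$ its sheets are close to the branches of $\Sigma$ through $Y(p_1)$ and $Y(p_2)$.
\item This curve is transverse to $\partial\Omega$. The intersection consists of one $\mathcal C^1$-small graph over each lift of the straight edge of $H$.
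\end{enumerate}

Property (a.1) follows from $t_\ell-b^2=2b^2\ell/(g-\ell)$. The set $W=\{|t_\ell|<b^2/2\}$ is the disc with diameter $[-3\ell,-\ell/3]$, and $t_\ell$ is univalent on it. By Rouch\'e's theorem, $t_\ell-\tau$ has exactly one zero in $W$, which is simple, and it has none in $H-W$. At this zero $t_\ell=O(\ell)$. This proves (a.2).

For (a.3), note that \eqref{eq:E} gives $\rho<0$ wherever $\re g<-C|g|^2$, in particular over $\overline W$. On the other hand $\rho\ge0$ where $\re g=0$, by Lemma \ref{lem:boundary}(iv). Over $H-W$ the zeros of $F$ are simple and have bounded derivatives in $(g,t)$. So along each sheet
\[
\Big|\frac{dw}{dg}\Big|\le C\Big(1+\frac{\ell}{|g-\ell|^2}\Big),\qquad\text{where }|g-\ell|\ge|g| .
\]
By \eqref{eq:E}, the gradient of $E=\rho-\re g$ along the sheet is $O(\delta+\ell)$, with a constant independent of $\delta$ and $\ell$. For small $\delta$, the implicit function theorem gives (a.3).

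By (a.1)--(a.3), $\hat\Sigma$ is a smooth compact bordered curve in $\{|w|<3\}$ which meets $\partial\Omega$ transversally along its boundary. It is obtained from a copy of $\overline M$ by attaching one band at $p_1$ and $p_2$. The disc $\{z=0,\ |w|\le3\}$ lies in the set of (a.1), so $z$ has $2^m$ zeros on $\hat\Sigma$, as it does on $Y(\overline M)$.

\smallskip
\noindent{\em Step 2: placing the new curve in $\Ncal$.}
Let $\pi$ be a holomorphic retraction of a neighborhood of $Y(\overline M)$ into $\Sigma$. We define $f:\hat\Sigma\to\Ncal$ in pieces.
\begin{itemize}
\item On $\hat\Sigma\cap\{|g|\ge\delta/2\}$ we take $Y^{-1}\circ\pi$.
\item On the graph in (a.2) which is close to $w=w_j$, $j\ge3$, we take $g_j^{-1}\circ g$.
\item On $\Pi_\ell$ we take the embedding of Lemma \ref{lem:strip}, with $Z_\ell$ the part over $|g|\le3\ell$. This part converges after rescaling, by (a.2).
\end{itemize}
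Over $\delta/2\le|g|\le\delta$ the definitions differ by $O(\ell)$ in $\mathcal C^1$. We interpolate between them across strips of width $\sqrt\ell$, which gives small dilatation there.

The strip along $\alpha$ meets the image of the rest of $\hat\Sigma$ only at its ends. Indeed, near $p_1$ and $p_2$ that image lies in $\{\re g_j\le0,\ |g_j|\ge\eta\}$, and elsewhere it lies within $O(\ell)$ of $\overline M$. So $f$ is a smooth embedding for small $\ell$, and by (a.3) its image is isotopic rel $L$ to a regular neighborhood of $\overline M\cup\alpha$. The dilatation of $f$ is bounded independently of $\ell$, and $f$ is holomorphic off a set whose image has area $O(\eta+\sqrt\ell)$. These properties persist when we extend $f$ smoothly to a thin enough neighborhood of $\hat\Sigma$ in $\{P^\ell=0\}$.

Fix a region $S$ with $\overline M\cup\alpha\subset S^\circ$. Apply Lemma \ref{lem:beltrami} to the Beltrami coefficient of $f^{-1}$, extended by zero to $S$. Along a sequence $\ell\to0$ we get embeddings $\Psi$ converging to the inclusion, such that $\Psi\circ f$ is a holomorphic embedding of a neighborhood of $\hat\Sigma$. Set
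\[
\hat M=\Psi(f(\hat\Sigma\cap\Omega)),\qquad\hat Y=(\Psi\circ f)^{-1}.
\]
By Step 1, this is a horizontal pair of level $m$.

Near $L$, the maps $f^{-1}$ converge to $Y$, and the maps $\Psi$ are holomorphic and converge to the identity. This gives $L\subset\hat M$ and (L.2). It also allows us to modify $\Psi$ near $L$ so that it fixes $L$ pointwise, without changing the set $\Psi(f(\hat\Sigma))$. An embedding of $S$ which is uniformly close to the inclusion agrees, on a given compact subset of $S^\circ$, with a homeomorphism of $\Ncal$ isotopic to the identity \cite{EK}. This gives (L.1).

Finally, let $x\in\hat\Sigma\cap K$. Then $|g(x)|>2\delta$, so $Y(f(x))=\pi(x)$ is within $O(\ell)$ of $K$. Since $Y^{-1}(K)$ is a compact subset of $L^\circ$, we get $\Psi(f(x))\in L^\circ$ for small $\ell$. This is (L.3).
\end{proof}

The same device enlarges the domain without changing the curve.

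\begin{lemma}\label{lem:discs}
Let $(M,Y)$ be a horizontal pair of level $m$, and let $L$, $K$, $\xi$ be as in Lemma \ref{lem:main}. Let $\Delta_1,\dots,\Delta_n\subset\Ncal-\overline M$ be pairwise disjoint closed discs with smooth boundary, and let $Q$ be a compact subset of $\bigcup_i\Delta_i^\circ$. Then there is a horizontal pair $(\hat M,\hat Y)$ of level $m$ satisfying {\rm(L.2)} and {\rm(L.3)}, such that $L\cup Q\subset\hat M$ and the closure of $\hat M$ is isotopic rel $L$ to $\overline M$.
\end{lemma}

\begin{proof}
Join the discs to $\partial M$ by pairwise disjoint arcs, otherwise disjoint from $\overline M$ and from the discs. We describe the construction for one arc, from $p_1\in\partial M$ to $p_2\in\partial\Delta_i$; it is carried out for all of them at once.

Let $g_1$ map a neighborhood of $p_1$ in $\overline M$ conformally onto a left half-disc, with $g_1(p_1)=0$. Let $g_2$ map $\Delta_i$ conformally onto $\{\re g\le0\}\cup\{\infty\}$, with $g_2(p_2)=0$. Both extend to smooth charts, and we may assume that the arc is the positive real half-axis in each. The relation $g_1g_2=\ell^2$ identifies the part $\{|g_1|\le\ell/3\}$ of $\overline M$ conformally with the part $\{|g_2|\ge3\ell\}$ of $\Delta_i$.

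Apply Lemma \ref{lem:strip} with $Z_\ell=\{\ell/3\le|g_1|\le3\ell\}$. We obtain an embedding $f:\overline M\to\Ncal$ which is the identity away from $p_1$ and whose image covers $\Delta_i$ except near $p_2$. It has bounded dilatation, and it is conformal off a set whose image has area $O(\eta)$. Extend $f$ and correct it by $\Psi$ as in Step 2 above. For small $\ell$, the domain $\hat M=\Psi(f(M))$ and the map $\hat Y=Y\circ(\Psi\circ f)^{-1}$ have the required properties, by the arguments at the end of that step.
\end{proof}

\section{Main Theorem}\label{sec:theorem}

For a proper holomorphic map $\Xcal$ into $\C^2$, we denote by $\Acal(r)$ the area of $\Xcal^{-1}(\B(r))$ in the induced metric.

\begin{theorem}\label{th:main}
Assume \eqref{eq:int}. Then there are a domain $\Mcal\subset\Ncal$ and a proper holomorphic embedding $\Xcal:\Mcal\to\C^2$ such that:
\begin{enumerate}[\rm({T}.1)]
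\item $\Mcal$ is isotopic to $\Ncal$;
\item $\Ncal-\Mcal$ has Hausdorff dimension at most one;
\item $\Acal(r)\le r^2\psi(r)$ for all $r>r_0/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a holomorphic chart $\zeta$ of $\Ncal$ onto $\D(3)$. Define $Y_0$ by $x_0\circ Y_0=\zeta$ and $x_{-1}\circ Y_0=0$, and put $M_0=Y_0^{-1}(\Omega)$. By Lemma \ref{lem:boundary}, $M_0$ is a disc and $(M_0,Y_0)$ is horizontal of level $0$. Choose a core $L_0$ containing $Y_0^{-1}(D_0)$ in its interior.

As in \cite{AL}, exhaust $\Ncal$ by regions $N_0=L_0\subset N_1\subset\cdots$, where $N_m$ is a regular neighborhood either of $N_{m-1}$ or of the union of $N_{m-1}$ and one arc attached at both ends.

\begin{claim}
There are horizontal pairs $(M_m,Y_m)$ of level $m$, cores $L_m$ of $M_m$, homeomorphisms $\sigma_m$ of $\Ncal$ isotopic to the identity, and numbers $\xi_m>0$, such that for all $m\ge1$:
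\begin{enumerate}[\rm(A$_m$)]
\item $L_{m-1}\cup Y_m^{-1}(D_m)\subset L_m^\circ$;
\item $\sigma_m(N_m)=L_m$, and $\sigma_m=\sigma_{m-1}$ on $N_{m-1}$;
\item $\|Y_m-Y_{m-1}\|<\xi_{m-1}$ on $L_{m-1}$, and $Y_m(M_m-L_{m-1}^\circ)\cap D_{m-1}=\emptyset$;
\item $N_m-L_m$ is covered by finitely many sets whose diameters, raised to the power $1+1/m$, have sum less than $1/m$;
\item $\xi_m<\xi_{m-1}/2$, and every map $Z$, holomorphic near $L_m$ with $\|Z-Y_m\|\le2\xi_m$ on $L_m$, has these properties:
\begin{itemize}
\item $Z$ is an embedding on $L_{m-1}$;
\item $Z(L_m)\subset\Omega\cap\{|x_{m-1}|<3\}$ and $Z(L_m-L_{m-1}^\circ)\cap D_{m-1}=\emptyset$;
\item $x_m\circ Z$ takes each value in $\overline\D(1/2)$ exactly $2^m$ times on $L_m$.
\end{itemize}
\end{enumerate}
\end{claim}

\begin{proof}
Put $\sigma_0={\rm Id}$ and $\xi_0=1$, and suppose that the data have been constructed up to index $m-1$. We first find a horizontal pair $(M',Y')$ of level $m$ which satisfies (C$_m$), and such that $\overline{M'}$ is isotopic rel $L_{m-1}$ to $\sigma_{m-1}(N_m)$.

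\smallskip
\noindent$\bullet$ {\bf Case 1.} {\em $N_m$ is a regular neighborhood of $N_{m-1}$.} By Lemma \ref{lem:level} we can take $(M',Y')=(M_{m-1},Y_{m-1})$.

\smallskip
\noindent$\bullet$ {\bf Case 2.} {\em An arc is attached.} Since $L_{m-1}$ is a core of $M_{m-1}$, the region $\sigma_{m-1}(N_m)$ is isotopic rel $L_{m-1}$ to a regular neighborhood of $\overline M_{m-1}\cup\alpha$, for an arc $\alpha$ as in Lemma \ref{lem:main}. Apply that lemma with $L=L_{m-1}$, $K=D_{m-1}$ and $\xi=\xi_{m-1}$.

\smallskip
Next, smoothly triangulate a region containing $N_m\cup\overline{M'}$ so that $\partial M'$ lies in the $1$-skeleton $\Gamma$. As $\Gamma$ has finite length, its $\epsilon$-neighborhood $\Gamma_\epsilon$ has a covering as in (D$_m$) when $\epsilon$ is small. Choose a core $L'$ of $M'$ containing $L_{m-1}$ and $M'-\Gamma_\epsilon$ in its interior. Inside each triangle not contained in $\overline{M'}$, choose a closed disc whose interior contains the part of the triangle outside $\Gamma_\epsilon$. Let $Q$ be the union of these parts.

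Apply Lemma \ref{lem:discs} to these discs, with $L=L'$, $K=D_{m-1}$, and $\xi$ so small that (C$_m$) is preserved. Call the result $(M_m,Y_m)$. Let $L_m$ be a core containing $L'\cup Q\cup Y_m^{-1}(D_m)$ in its interior. Then (A$_m$) and (D$_m$) hold. Moreover, $L_m$ is isotopic rel $L_{m-1}$ to $\sigma_{m-1}(N_m)$, which provides $\sigma_m$ satisfying (B$_m$).

A point with $|x_m|\le1/2$ and $|x_{m-1}|<3$ belongs to $D_m$. So $|x_m\circ Y_m|>1/2$ on $\overline M_m-L_m^\circ$. By the argument principle, $x_m\circ Y_m$ takes each value in $\overline\D(1/2)$ exactly $2^m$ times on $L_m$. Thus $Z=Y_m$ has the properties listed in (E$_m$). They are stable under small uniform perturbations on $L_m$, by compactness, the Cauchy estimates and Rouch\'e's theorem. Hence (E$_m$) holds for small $\xi_m$.
\end{proof}

Set $\Mcal=\bigcup_mL_m$. By (B$_m$), the maps $\sigma_m|_{N_m}$ fit together to a homeomorphism $\Ncal\to\Mcal$, and (T.1) holds. Properties (D$_m$) show that $\Ncal-\Mcal$ has zero $s$-dimensional Hausdorff measure for every $s>1$. This is (T.2).

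By (C$_m$) and (E$_m$), the maps $Y_m$ converge locally uniformly on $\Mcal$ to a holomorphic map $Y$ with $\|Y-Y_m\|\le2\xi_m$ on $L_m$. So (E$_m$) applies to $Z=Y$ for every $m\ge1$. In particular, $Y$ is an injective immersion of $\Mcal$ into $\Omega$. For $j\ge m$, the set $Y(L_{j+1}-L_j^\circ)$ misses $D_j\supset D_m$. Hence $Y^{-1}(D_m)\subset L_m$, and $Y:\Mcal\to\Omega$ is proper. By Lemma \ref{lem:FB}, $\Xcal=\Phi\circ Y$ is a proper holomorphic embedding into $\C^2$.

It remains to check (T.3). Given $r>r_0/2$, choose $k\ge1$ with $r_{k-1}/2<r\le r_k/2$. Since $Y^{-1}(D_k)\subset L_k$, property (E$_k$) allows us to apply Lemma \ref{lem:FB} to $\Sigma=Y(\Mcal)$ with $d=2^k$. Therefore $\Acal(r)\le C_02^kr^2$. On the other hand,
\[
\log r>s_{k-1}-\log200>\tau_{k-1+q}.
\]
By the definition of $\tau_{k-1+q}$ and \eqref{eq:q}, we conclude that $\psi(r)\ge2^{k-1+q}\ge C_02^k$.
\end{proof}

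The converse part of the Main Theorem is a standard parabolicity test (see \cite{Gr}). We include the short proof.

\begin{proposition}\label{pr:parabolic}
Let $\psi$ be positive and nondecreasing, and suppose that \eqref{eq:int} fails.If an open Riemann surface admits a proper holomorphic map $\Xcal$ to $\C^2$ satisfying \eqref{eq:growth}, then it is parabolic.
\end{proposition}

\begin{proof}
Since $\psi$ is monotone, $\sum_j1/\psi(2^{j+1})=\infty$. Fix a large $j_0$, and for $J>j_0$ put $\Lambda_J=\sum_{j=j_0}^J1/\psi(2^{j+1})$. Let $\phi$ be the continuous function which equals $1$ on $[0,2^{j_0}]$, decreases linearly by $1/(\Lambda_J\psi(2^{j+1}))$ on $[2^j,2^{j+1}]$ for $j_0\le j\le J$, and vanishes afterwards. Then $\phi(\|\Xcal\|)$ has compact support. As $\|\Xcal\|$ is $1$-Lipschitz in the induced metric, its Dirichlet integral is at most
\[
\sum_{j=j_0}^J\frac{\Acal(2^{j+1})}{4^j\Lambda_J^2\,\psi(2^{j+1})^2}\le\frac4{\Lambda_J},
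\]
which tends to $0$ as $J\to\infty$. So a compact set with nonempty interior has zero capacity.
\end{proof}

We can now deduce the Main Theorem. Let $\gamma\subset\Ncal$ be a properly embedded smooth half-line. The domain $\Ncal-\gamma$ is hyperbolic and isotopic to $\Ncal$. Theorem \ref{th:main}, applied to $\Ncal-\gamma$, gives a domain $\Mcal$ which is hyperbolic and isotopic to $\Ncal$, and whose complement in $\Ncal$ has Hausdorff dimension exactly one. The converse is Proposition \ref{pr:parabolic}.

For Corollary \ref{co:entire}, take $\psi(r)=(1+\log r)^{1+\epsilon}$ and translate the curve off the origin. Then $n(t):=\Acal(t)/t^2=O((\log t)^{1+\epsilon})$. By Lelong's theorem on canonical potentials \cite[Chapter 3]{LG}, a divisor avoiding the origin with $\int^\infty n(t)t^{-2}dt<\infty$ is the divisor of an entire function $F$ such that
\[
\log|F(p)|\le C\Big(\int_0^r\frac{n(t)}t\,dt+r\int_r^\infty\frac{n(t)}{t^2}\,dt\Big),\qquad r=\|p\| .
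\]
In our case the right-hand side is $O((\log r)^{2+\epsilon})$. Conversely, if $\log|F(p)|\le C(\log\|p\|)^2$ for large $\|p\|$, then Jensen's formula and the monotonicity of $n$ give $n(r)=O(\log r)$. Proposition \ref{pr:parabolic} then shows that a smooth connected zero divisor of $F$ is parabolic.

\end{document}
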